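\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[bottom=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Hd}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eeff}{\mathcal E^{\mathsf{eff}}_\eps}
\newcommand{\FPK}{F^{PK,\eps}}
\newcommand{\RPK}{R^{PK,\eps}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Peach-Koehler force in simplified elasticity]{On the force on curved dislocations in three dimensions: A short proof of the curvature asymptotics}
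\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Fonseca, Ginster and Wojtowytsch that, in simplified linearized elasticity with core radius $\eps$, the renormalized Peach-Koehler force on a $C^{2,\alpha}$ dislocation loop is a multiple of its curvature, up to a remainder of order $|\log\eps|^{-1}$ in $L^\infty$ which is bounded in $C^{0,\alpha}$. Both bounds are obtained from one Taylor expansion, carried out in a H\"older algebra whose seminorm is weighted by $|\log\eps|^{-1}$.

As a consequence, the convergence of the associated gradient flows is recovered. It is also shown that the remainder need not be small in $C^{0,\alpha}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Crystals deform plastically through the motion of line defects, the dislocations. Most of the elastic energy of a dislocation is stored close to the line, so a curved dislocation is expected to behave like a string under tension.

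For the energy, this picture is justified by $\Gamma$-convergence in \cite{CGO}. Expansions of the self-force go back at least to \cite{GB}, and refined expansions for planar curves under other regularizations are proved in \cite{vM}. The corresponding statement for vortex filaments is the local induction approximation of \cite{DaRios} (see \cite{FIV} for a recent treatment of $C^{2,\alpha}$-curves).

In this article we consider the model of Fonseca, Ginster and Wojtowytsch \cite{FGW}, in which the energy is quadratic in the full strain and a tube of radius $\eps$ around the dislocation $\gamma$ is removed from the crystal $\Omega$. Their main result \cite[Theorem 4.7]{FGW} concerns the negative gradient of the effective energy, divided by $|\log\eps|$. It states that this force has the form
\[
\FPK=\frac{|b|^2}{4\pi}\,H+\RPK,
\]
where $b$ is the Burgers vector, $H$ is the curvature vector, and $\RPK$ tends to zero in $L^\infty$ and stays bounded in $C^{0,\alpha}$. We prove it, with the rate $|\log\eps|^{-1}$, as Theorem \ref{theorem force}.

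Like \cite{FGW}, we compute the first variation and insert an expansion of the strain. In \cite{FGW} the strain is expanded by replacing the curve with a parabola, analyzing the resulting parameter integrals and estimating the error of the replacement. H\"older continuity requires a second argument, in which the strains of two different curves are compared after a rigid motion. Further comparisons, now with a straight line, are needed for the two non-local terms of the force, one of which is hypersingular in the limit. Two observations make these steps unnecessary.

\begin{enumerate}
\item The two bounds on the remainder say together that $|\log\eps|\,\RPK$ is bounded in the norm
\[
\|f\|_\eps:=\sup|f|+|\log\eps|^{-1}[f]_{C^{0,\alpha}}.
\]
This norm is submultiplicative and translation invariant, so one can calculate with it as with an absolute value. The increments of $H$ over a distance $h$ have norm at most $C(|h|^\alpha+|\log\eps|^{-1})$, which is just small enough to be integrated against $(\eps^2+h^2)^{-1/2}$. No separate H\"older estimate has to be made.
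\item The interaction with $\partial\Omega$ can be left as an integral over $\partial\Omega$. There it is smooth and independent of $\eps$, and no hypersingular term arises.
\end{enumerate}

The other tools are familiar. Kernels are expanded around powers of $\eps^2+h^2$ in slender body theory \cite{MOS,Ohm}, the normal frame is that of \cite{Bishop}, and shifting the integration variable in order to apply a product estimate is customary in contour dynamics (see, e.g., \cite{FHM}). No result of \cite{FGW} is used.

The plan of the article is the following. Section \ref{section preliminaries} introduces the coordinates and the norm. In Section \ref{section energy} we compute the force, and in Section \ref{section asymptotics} we expand it, which completes the proof of the main theorem. Section \ref{section evolution} contains the applications to gradient flows, and Section \ref{section discussion} comments on optimality.

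\section{Notations and Preliminaries}\label{section preliminaries}

{\bf Notation.} The following symbols are used throughout.

\vspace{1ex}
\begin{tabular}{l|l}
$\Omega$, $n$ & bounded Lipschitz domain in $\R^3$ and its exterior normal\\
$\wedge$ & cross product\\
$\gamma$ & closed curve of length $L$, viewed as an $L$-periodic function of arclength $s\in\R$\\
$\tau$, $H$ & tangent $\gamma'$ and curvature vector $\gamma''$\\
$B_\eps$, $\Omega_\eps$ & the tube $\{\dist(\cdot,\gamma)<\eps\}$ and the set $\Omega\setminus B_\eps$\\
$G$, $k$ & the kernels $G(x)=\frac1{4\pi|x|}$ and $k(x)=\nabla G(x)=-\frac{x}{4\pi|x|^3}$\\
$\Lambda$ & $|\log\eps|$
\end{tabular}
\vspace{2ex}

{\bf Admissible curves.} Fix $\alpha\in(0,1]$ and $M\geq2$. Let $\K_M$ be the set of embedded closed $C^{2,\alpha}$-curves in $\Omega$ such that
\[
L\leq M,\qquad \|H\|_{C^{0,\alpha}}\leq M,\qquad \dist(\gamma,\partial\Omega)\geq 1/M,
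\]
and such that the open normal discs of radius $1/M$ are pairwise disjoint. The last condition holds if the embeddedness radius of \cite{FGW} is at least $1/M$. We always take $\gamma\in\K_M$ and $0<\eps\leq\frac1{2M}$, so that $\Lambda>1$. Until the end of Section \ref{section asymptotics}, constants $C$ depend only on $M$, $\alpha$ and $\Omega$.

By Taylor's formula, the chord $c(h):=|\gamma(s+h)-\gamma(s)|$ is at least $|h|-Mh^2/2$. Hence $L\geq2/M$, and $c(h)\geq|h|/2$ for $|h|\leq1/M$. The minimum of $c$ on $[1/M,L-1/M]$ is attained either at an endpoint, or at a point where $\gamma(s)$ lies in the normal plane at $\gamma(s+h)$. In both cases it is at least $\frac1{2M}$. Therefore
\begin{equation}\label{eq chord}
|\gamma(s+h)-\gamma(s)|\geq |h|/M^2\qquad\text{for }|h|\leq L/2.
\end{equation}

{\bf Coordinates on the tube.} Let $\theta\mapsto\nu(0,\theta)$ run through the unit circle of $\tau(0)^\perp$ with unit speed, and solve $\partial_s\nu=(\tau\wedge H)\wedge\nu$ for $s\in\R$. This linear equation generates rotations and has $\tau$ as a solution. So $\nu(s,\cdot)$ runs through the unit circle of $\tau(s)^\perp$, and $\partial_s\nu=-(H\cdot\nu)\tau$. We do not need $\nu$ to be periodic in $s$. As $s$ ranges over any interval of length $L$, the map $\psi:=\gamma+\eps\nu$ parametrizes $\partial B_\eps$, with exterior normal $\nu$ and
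\[
\mathrm d\Hd^2=\eps J\dd\theta\dd s,\qquad J:=1-\eps H\cdot\nu\geq\tfrac12 .
\]
We record that
\begin{equation}\label{eq circle}
\int_0^{2\pi}\nu\dd\theta=0,\qquad\int_0^{2\pi}(a\cdot\nu)\,\nu\dd\theta=\pi a\quad\text{for }a\perp\tau.
\end{equation}

{\bf The weighted norm.} For a scalar or vector valued function $f$ of $s\in\R$, set
\[
\|f\|_\eps:=\sup|f|+\Lambda^{-1}[f]_{C^{0,\alpha}}.
\]
{\em From now on, $f=O(m)$ means $\|f\|_\eps\leq Cm$.} The norm is always taken in $s$, with the parameters $\eps,h,\theta$ held fixed, and $C$ does not depend on them. The following rules are immediate from the definition.
\begin{enumerate}
\item[(N1)] $\|fg\|_\eps\leq\|f\|_\eps\|g\|_\eps$, also for inner and cross products.
\item[(N2)] The norm is invariant under translations of $s$, and $\|\int f_t\dd t\|_\eps\leq\int\|f_t\|_\eps\dd t$.
\item[(N3)] If $f=O(1)$ takes values in a fixed compact interval on which $\Phi$ is smooth, then $\Phi(f)=O(1)$.
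\item[(N4)] If $\|f\|_{C^{0,\alpha}}\leq C$, then $f=O(1)$ and $f(\cdot+h)-f=O(|h|^\alpha+\Lambda^{-1})$.
\end{enumerate}
For (N4), note that the increment has supremum at most $C|h|^\alpha$ and seminorm at most $2C$. In particular, $\tau$, $\nu$ and $H$ are $O(1)$, and $J=1+O(\eps)$. We use (N1) and (N2) without comment.

\section{Elastic energy and Peach-Koehler force}\label{section energy}

\subsection{The effective energy}

In an infinite crystal, a dislocation $\gamma$ with Burgers vector $b\in\R^3$ produces the strain $\mathcal S=b\otimes V$, where
\begin{equation}\label{eq V}
V(x):=\int_0^Lk(x-\gamma)\wedge\tau\dd s=\curl\int_0^LG(x-\gamma)\,\tau\dd s .
\end{equation}
The effective energy of \cite{FGW} is
\[
\Eeff(\gamma):=\frac12\int_{\Omega_\eps}|\mathcal S|^2\dd x+\min_{u\in H^1(\Omega;\R^3)}\left\{\frac12\int_\Omega|\nabla u|^2\dd x+\int_{\partial\Omega}u\cdot\mathcal Sn\dd\Hd^2\right\}.
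\]
Since $V$ is a curl, it is divergence free and has no net flux through $\partial\Omega$. By the trace and Poincar\'e inequalities, there is a unique $v\in H^1(\Omega)$ of mean zero with
\begin{equation}\label{eq v}
\int_\Omega\nabla v\cdot\nabla\zeta\dd x=-\int_{\partial\Omega}\zeta\,V\cdot n\dd\Hd^2\qquad\text{for all }\zeta\in H^1(\Omega),
\end{equation}
and $v$ is a bounded linear function of $V\cdot n\in L^2(\partial\Omega)$. The minimum is attained at $u=vb$, whence
\begin{equation}\label{eq energy}
\Eeff(\gamma)=\frac{|b|^2}2\left(\int_{\Omega_\eps}|V|^2\dd x-\int_\Omega|\nabla v|^2\dd x\right).
\end{equation}

\subsection{Variation of the effective energy}

The renormalized Peach-Koehler force is defined by
\[
\frac{\mathrm d}{\mathrm dt}\bigg|_{t=0}\Eeff(\gamma+t\varphi)=-\Lambda\int_0^L\FPK\cdot\varphi\dd s\qquad\text{for all $L$-periodic }\varphi\in C^2(\R;\R^3).
\]

\begin{proposition}\label{proposition variation}
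The force is $\FPK=|b|^2\Lambda^{-1}\,(f_1+\tau\wedge f_2-\tau\wedge f_3)$, where
\begin{align*}
f_1(s)&:=\frac\eps2\int_0^{2\pi}|V(\psi)|^2\,\nu\,J\dd\theta,\\
f_2(s)&:=\int_{\partial B_\eps}(V\cdot\nu)\,k(x-\gamma(s))\dd\Hd^2_x,\\
f_3(s)&:=\int_{\partial\Omega}\big[(V\cdot n)\,k(x-\gamma(s))+v\,Dk(x-\gamma(s))\,n\big]\dd\Hd^2_x.
\end{align*}
\end{proposition}

\begin{proof}
A dot denotes the $t$-derivative at $t=0$, and the kernels are evaluated at $x-\gamma(s)$. After an integration by parts, the derivative of the vector potential in \eqref{eq V} is
\[
\int_0^L\big[G\varphi'-(k\cdot\varphi)\tau\big]\dd s=\int_0^L\big[(k\cdot\tau)\varphi-(k\cdot\varphi)\tau\big]\dd s=\curl P,\qquad P:=\int_0^LG\,\varphi\wedge\tau\dd s.
\]
Away from $\gamma$ the field $P$ is harmonic, so
\begin{equation}\label{eq w}
\dot V=\curl\curl P=\nabla w,\qquad w:=\dv P=\int_0^L\varphi\cdot(\tau\wedge k)\dd s.
\end{equation}

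For $x=\psi(s,\theta)$, the function $\frac12|x-\gamma|^2$ is minimal only at $s$ (modulo $L$), where its second derivative is $J>0$. By the implicit function theorem, $d(t,x):=\dist(x,\gamma+t\varphi)$ is $C^1$ near $\{0\}\times\partial B_\eps$, and on this set $\nabla d=\nu$ and $\dot d=-\varphi\cdot\nu$. Thus $\partial B_\eps$ moves with normal velocity $\varphi\cdot\nu$. The transport theorem and the divergence theorem, applied to $V\cdot\dot V=\dv(wV)$, give
\[
\frac{\mathrm d}{\mathrm dt}\bigg|_{t=0}\frac12\int_{\Omega_\eps}|V|^2\dd x=-\int_{\partial B_\eps}\Big(\frac12|V|^2\,\varphi\cdot\nu+w\,V\cdot\nu\Big)\dd\Hd^2+\int_{\partial\Omega}w\,V\cdot n\dd\Hd^2.
\]
As $v$ depends linearly and boundedly on $V\cdot n$, we may differentiate \eqref{eq v} and then choose $\zeta=v$. This yields $-\int_\Omega\nabla\dot v\cdot\nabla v\dd x=\int_{\partial\Omega}v\,\partial_nw\dd\Hd^2$. In view of \eqref{eq energy}, the claim follows by adding the last two identities, inserting $w$ from \eqref{eq w} and applying Fubini's theorem.
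\end{proof}

\begin{remark}
Green's identity in $\Omega_\eps$ turns $f_3$ into $\int_{\partial B_\eps}[v\,Dk\,\nu-(\partial_\nu v)\,k]\dd\Hd^2$, which gives the form of the variation in \cite[Proposition 3.10]{FGW}. We do not use this form.
\end{remark}

\section{Asymptotic expansions}\label{section asymptotics}

In this section, all integrals in $h$ are taken over $[-L/2,L/2]$. We abbreviate
\[
\rho:=\sqrt{\eps^2+h^2},\qquad\omega:=\rho^\alpha+\Lambda^{-1},\qquad z:=\psi(s,\theta)-\gamma(s+h),
\]
and note that $\rho\leq C\omega$ and $\omega\leq C$. The primitives $\operatorname{arsinh}(h/\eps)$, $h/\rho$ and $\arctan(h/\eps)$ show that
\begin{equation}\label{eq integrals}
\int\frac{\mathrm dh}\rho=2\Lambda+O(1),\qquad\int\frac{\eps^2}{\rho^3}\dd h=2+O(\eps^2),\qquad\int\frac\eps{\rho^2}\dd h\leq\pi.
\end{equation}
Since $\rho^{\alpha-1}\leq|h|^{\alpha-1}$ and $\eps^2\rho^{\alpha-3}\leq\eps^{1+\alpha}\rho^{-2}$, it follows that
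\begin{equation}\label{eq omega}
\int\frac\omega\rho\dd h\leq C,\qquad\Lambda\int\frac{\eps^2\omega}{\rho^3}\dd h\leq\pi\eps^\alpha\Lambda+2\leq C.
\end{equation}

\subsection{The singular strain}

\begin{lemma}\label{lemma strain}
For $|h|\leq L/2$ and all $\theta$,
\begin{align}
k(z)&=-\frac{\eps\nu-h\tau}{4\pi\rho^3}+O\Big(\frac1\rho\Big),\label{eq kernel}\\
V(\psi)&=\frac{\tau\wedge\nu}{2\pi\eps}+\frac\Lambda{4\pi}\,\tau\wedge H+O(1).\label{eq strain}
\end{align}
\end{lemma}

\begin{proof}
Taylor's formula and (N4) give
\begin{align*}
\tau(\cdot+h)&=\tau+h\int_0^1H(\cdot+th)\dd t=\tau+hH+O(\rho\,\omega),\\
z&=\eps\nu-h\tau-h^2\int_0^1(1-t)H(\cdot+th)\dd t=\eps\nu-h\tau-\frac{h^2}2H+O(\rho^2\omega).
\end{align*}
In particular $z=\eps\nu-h\tau+O(\rho^2)$, and so $q:=|z|^2/\rho^2=1+O(\rho)$. Moreover $|z|\geq\eps$, and \eqref{eq chord} gives $|h|/M^2\leq|z|+\eps\leq2|z|$. Hence $1/C\leq q\leq C$. We have $q^{-3/2}=1+(q-1)\Phi(q)$ with $\Phi$ smooth on $(0,\infty)$, so (N3) yields
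\[
k(z)=-\frac z{4\pi\rho^3}\,\big(1+O(\rho)\big).
\]
This implies \eqref{eq kernel}. Next we multiply the two Taylor expansions:
\[
\tau(\cdot+h)\wedge z=\eps\,\tau\wedge\nu+\frac{h^2}2\,\tau\wedge H+\eps h\,H\wedge\nu+O(\rho^2\omega).
\]
Here $\eps h=O(\eps\rho)$ and $h^2=\rho^2+O(\eps\rho)$. Consequently
\[
4\pi\,k(z)\wedge\tau(\cdot+h)=\frac\eps{\rho^3}\,\tau\wedge\nu+\frac1{2\rho}\,\tau\wedge H+O\Big(\frac\eps{\rho^2}+\frac\omega\rho\Big).
\]
By \eqref{eq V}, the integral of the left hand side in $h$ is $4\pi V(\psi)$. So \eqref{eq strain} follows from \eqref{eq integrals} and \eqref{eq omega}.
\end{proof}

\subsection{The Peach-Koehler force}

\begin{theorem}\label{theorem force}
Let $\gamma\in\K_M$ and $0<\eps\leq\frac1{2M}$. Then
\[
\FPK=\frac{|b|^2}{4\pi}\,H+\RPK,\qquad\|\RPK\|_{L^\infty}\leq\frac{C|b|^2}{|\log\eps|},\qquad\|\RPK\|_{C^{0,\alpha}}\leq C|b|^2,
\]
where $C$ depends only on $M$, $\alpha$ and $\Omega$.
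\end{theorem}

\begin{proof}
By Proposition \ref{proposition variation} and the definition of $\|\cdot\|_\eps$, both estimates follow from
\begin{equation}\label{eq goal}
f_1+\tau\wedge f_2-\tau\wedge f_3=\frac\Lambda{4\pi}\,H+O(1).
\end{equation}

{\bf Step 1.} We square \eqref{eq strain}. Since $(\tau\wedge\nu)\cdot(\tau\wedge H)=H\cdot\nu$, $\eps\Lambda^2\leq C$ and $J=1+O(\eps)$, we get
\[
\eps\,|V(\psi)|^2J=\frac1{4\pi^2\eps}+\frac\Lambda{4\pi^2}\,H\cdot\nu+O(1).
\]
By \eqref{eq circle}, $f_1=\frac\Lambda{8\pi}H+O(1)$.

{\bf Step 2.} The value of $z$ at $s-h$ is $\psi(s-h,\theta)-\gamma(s)$. Hence
\[
f_2=\int g_h(\cdot-h)\dd h,\qquad g_h:=\eps\int_0^{2\pi}(V(\psi)\cdot\nu)\,J\,k(z)\dd\theta.
\]
Let $a:=\frac1{4\pi}\tau\wedge H$. The first term of \eqref{eq strain} is orthogonal to $\nu$, so $(V(\psi)\cdot\nu)J=\Lambda\,a\cdot\nu+O(1)$. Together with \eqref{eq kernel} and \eqref{eq circle}, this gives
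\[
g_h=-\frac{\Lambda\eps^2}{4\rho^3}\,a+O\Big(\frac\eps{\rho^2}+\frac{\eps\Lambda}\rho\Big).
\]
By (N4) we have $a(\cdot-h)=a+O(\omega)$. Using \eqref{eq integrals} and \eqref{eq omega}, we conclude that
\[
f_2=\int\left[-\frac{\Lambda\eps^2}{4\rho^3}\,a+O\Big(\frac{\Lambda\eps^2\omega}{\rho^3}+\frac\eps{\rho^2}+\frac{\eps\Lambda}\rho\Big)\right]\mathrm dh=-\frac\Lambda2\,a+O(1).
\]
As $\tau\wedge(\tau\wedge H)=-H$, this means that $\tau\wedge f_2=\frac\Lambda{8\pi}H+O(1)$.

{\bf Step 3.} For $x\in\partial\Omega$ we have $|x-\gamma(s)|\geq1/M$. So $V(x)$ and the values of $k$, $Dk$, $D^2k$ at $x-\gamma(s)$ are bounded by $C$, and \eqref{eq v} gives $\|v\|_{L^2(\partial\Omega)}\leq C$. Thus $|f_3|+|f_3'|\leq C$, and $f_3=O(1)$. This proves \eqref{eq goal}.
\end{proof}

\begin{remark}
Every embedded closed $C^{2,\alpha}$-curve in $\Omega$ belongs to some $\K_M$. The dependence of the constants on $\dist(\gamma,\partial\Omega)$ is not listed in \cite[Theorem 4.7]{FGW}, but it is present there as well, through the bound on $\|\mathcal Sn\|_{L^2(\partial\Omega)}$ in the proof of \cite[Lemma 4.13]{FGW}.
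\end{remark}

\begin{remark}
If $\gamma$ is merely $C^2$, one still has $\|\RPK\|_{L^\infty}\to0$. To see this, use the supremum norm in place of $\|\cdot\|_\eps$ and take $\omega:=\rho+\sup_{|s-s'|\leq\rho}|H(s)-H(s')|$. Both quantities in \eqref{eq omega} are then $o(\Lambda)$, and the same computations give \eqref{eq strain} and \eqref{eq goal} with $o(\Lambda)$ in place of $O(1)$.
\end{remark}

\section{Convergence of the evolution equations}\label{section evolution}

We now check that the statement of Theorem \ref{theorem force} suffices for the applications in \cite[Theorem 5.1 and Corollary 5.5]{FGW}. In particular, the Lipschitz estimate \cite[Lemma 5.4]{FGW}, which is uniform in $\eps$, is not needed. In this section $b\neq0$, curves are parametrized over $S^1$ with arbitrary non-zero speed, $\Delta_\gamma$ is the second derivative in arclength, and constants may depend on the data.

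\begin{lemma}\label{lemma neighborhood}
Let $\gamma_0\in C^{2,\alpha}(S^1;\Omega)$ be an embedding and $K>0$. There are $r,M$ such that every $\gamma$ with $\|\gamma-\gamma_0\|_{C^1}\leq r$ and $\|\gamma\|_{C^{2,\alpha}}\leq K$ satisfies $|\gamma'|\geq1/M$ and belongs to $\K_M$ after reparametrization.
\end{lemma}

\begin{proof}
For small $r$ these curves are uniformly bi-Lipschitz and stay away from $\partial\Omega$, so only the normal discs have to be considered. In arclength, suppose that $\gamma(s)+p=\gamma(s+h)+q$, where $0<|h|\leq L/2$ and $p,q$ are normal at the respective points. Then Taylor's formula gives
\[
h^2/C\leq|\gamma(s+h)-\gamma(s)|^2=(p-q)\cdot\big(\gamma(s+h)-\gamma(s)\big)\leq C(|p|+|q|)\,h^2,
\]
which bounds $|p|+|q|$ from below.
\end{proof}

\subsection{$L^2$-dissipation}

Let $C^{2,\alpha}_{1,\alpha/2}$ denote the parabolic H\"older space with two derivatives in space and one in time.

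\begin{corollary}\label{corollary l2}
Suppose that $\Gamma$ and $\Gamma^\eps$ solve $\partial_t\Gamma=\frac{|b|^2}{4\pi}H_\Gamma$ and $\partial_t\Gamma^\eps=\FPK_{\Gamma^\eps}$ with the same initial curve, and are bounded in $C^{2,\alpha}_{1,\alpha/2}([0,T]\times S^1;\R^3)$ independently of $\eps$. If $\Gamma(t)$ is an embedding into $\Omega$ for $0\leq t<T$, then $\Gamma^\eps\to\Gamma$ in $C^{2,\beta}_{1,\beta/2}([0,T']\times S^1;\R^3)$ whenever $T'<T$ and $\beta<\alpha$.
\end{corollary}

\begin{proof}
By compactness, it is enough to show that any subsequential limit $\tilde\Gamma$ which agrees with $\Gamma$ at a time $t_0<T$ also agrees with it shortly afterwards. For $t$ near $t_0$ and small $\eps$ in the subsequence, the curves $\Gamma^\eps(t)$ lie in one class $\K_M$ by Lemma \ref{lemma neighborhood}. By Theorem \ref{theorem force}, $\tilde\Gamma$ solves the same equation as $\Gamma$ for these times.

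Uniqueness for this equation is classical, and we recall the argument by the squared distance (cf.\ \cite{AS}). Rescale time so that the velocity is $H$. For $x$ near $\Gamma(t)$, let $y$ be the closest point of $\Gamma(t)$, $\eta(t,x):=\frac12|x-y|^2$ and $\xi:=(x-y)\cdot H_y$. Then $\partial_t\eta=-\xi$ and $D^2\eta=I-(1-\xi)^{-1}\tau_y\otimes\tau_y$. Hence $m:=\eta(t,\tilde\Gamma)$ satisfies
\[
(\partial_t-\Delta_{\tilde\Gamma})\,m=\partial_t\eta-D^2\eta(\tilde\tau,\tilde\tau)\leq\frac{\xi^2}{1-\xi}\leq Cm,
\]
and $m=0$ by the maximum principle. So $\tilde\Gamma(t,s)=\Gamma(t,p(t,s))$ for some $p$. At this common point both flows have the same curvature vector and hence the same velocity. This forces $\partial_tp=0$, that is, $p(t,s)=s$.
\end{proof}

\subsection{$H^1$-type dissipation}

\begin{corollary}\label{corollary h1}
Let $\gamma_0\in C^{2,\alpha}(S^1;\Omega)$ be an embedding. There is $T>0$ such that, for all $\delta\in(0,1]$ and all small $\eps$, the equations
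\[
(1-\delta\Delta_{\Gamma^\eps})\,\partial_t\Gamma^\eps=\FPK_{\Gamma^\eps},\qquad(1-\delta\Delta_\Gamma)\,\partial_t\Gamma=\frac{|b|^2}{4\pi}H_\Gamma
\]
have solutions in $C^1([0,T\delta];C^{2,\alpha})$ starting at $\gamma_0$. For $\beta\in[0,\alpha)$, and with $C$ independent of $\eps,\delta,t$, they satisfy
\[
\|\Gamma^\eps(t)-\Gamma(t)\|_{C^{2,\beta}}\leq\frac{Ct}{\delta\,|\log\eps|^{1-\beta/\alpha}},\qquad\|\partial_t\Gamma^\eps(t)-\partial_t\Gamma(t)\|_{C^{2,\beta}}\leq\frac C{\delta\,|\log\eps|^{1-\beta/\alpha}}.
\]
\end{corollary}

\begin{proof}
Let $U$ be a small closed $C^{2,\alpha}$-ball around $\gamma_0$, to which Lemma \ref{lemma neighborhood} applies, and let $\beta\in[0,\alpha]$. In arclength, $A_\gamma:=(1-\delta\Delta_\gamma)^{-1}$ is the convolution with the probability density $e^{-|s|/\sqrt\delta}/(2\sqrt\delta)$, and $\Delta_\gamma A_\gamma=(A_\gamma-1)/\delta$. So $A_\gamma:C^{0,\beta}\to C^{2,\beta}$ has norm at most $C/\delta$. The identity $A_\gamma-A_{\tilde\gamma}=\delta A_\gamma(\Delta_\gamma-\Delta_{\tilde\gamma})A_{\tilde\gamma}$ now shows that $X(\gamma):=\frac{|b|^2}{4\pi}A_\gamma H_\gamma$ is bounded and Lipschitz on $U$ in the $C^{2,\beta}$-norm, with constants $C/\delta$. By Theorem \ref{theorem force} and interpolation, $X_\eps(\gamma):=A_\gamma\FPK_\gamma$ satisfies
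\begin{equation}\label{eq fields}
\|X_\eps(\gamma)-X(\gamma)\|_{C^{2,\beta}}\leq C\delta^{-1}\Lambda^{\beta/\alpha-1}\qquad\text{for }\gamma\in U.
\end{equation}

For {\em fixed} $\eps$, the force is a Lipschitz map $U\to C^{0,\alpha}$. Indeed, the formulas of Proposition \ref{proposition variation} do not depend on the normal frame, so we may use the one obtained by orthonormalizing $\gamma'$ and a fixed frame of $\gamma_0$. The kernels are evaluated at distance at least $\eps$ from their pole. The force is thus built from $\gamma,\gamma',\gamma''$ and the fixed frame by smooth functions, integrals and the bounded linear map $V\cdot n\mapsto v$.

The Picard--Lindel\"of theorem in $C^{2,\alpha}$ therefore applies to $X_\eps$ and $X$. Both are bounded by $C/\delta$, by \eqref{eq fields} with $\beta=\alpha$, so the solutions remain in $U$ up to a time $T\delta$. Their difference $D$ satisfies $D(0)=0$ and $\|\partial_tD\|_{C^{2,\beta}}\leq C\delta^{-1}(\|D\|_{C^{2,\beta}}+\Lambda^{\beta/\alpha-1})$. Gr\"onwall's lemma gives both estimates.
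\end{proof}

\begin{remark}
In \cite[Corollary 5.5]{FGW} the second estimate is stated with $t/\delta^2$ in place of $1/\delta$. The two agree for $t$ comparable to $\delta$, but a bound which vanishes at $t=0$ can hold only if $\RPK_{\gamma_0}=0$.
\end{remark}

\section{Discussion of Results}\label{section discussion}

We close with two comments on the scope of Theorem \ref{theorem force}.

\begin{itemize}
\item It is asked in \cite[Remark 4.8]{FGW} whether the remainder is small in $C^{0,\alpha}$. In general it is not. Let $\alpha<1$ and consider the seminorm
\[
\ell(f):=\lim_{r\to0}\ \sup_{0<|s-s'|<r}\frac{|f(s)-f(s')|}{|s-s'|^\alpha},
\]
which vanishes on Lipschitz functions. By Proposition \ref{proposition variation}, for fixed $\eps$ the force is the sum of a Lipschitz function and of
\[
-|b|^2\Lambda^{-1}QH,\qquad Q:=\frac{\eps^2}2\int_0^{2\pi}|V(\psi)|^2\,\nu\otimes\nu\dd\theta .
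\]
The matrix $Q$ is Lipschitz in $s$, and $|Q|\leq C$ by \eqref{eq strain}. Hence $\ell(\FPK)\leq C|b|^2\Lambda^{-1}\ell(H)$, and
\[
\liminf_{\eps\to0}\,[\RPK]_{C^{0,\alpha}}\geq\frac{|b|^2}{4\pi}\,\ell(H).
\]
The right hand side is positive if, for instance, $b\neq0$ and $|H(s)|=1+|s|^\alpha$ near $s=0$.

\item As in \cite{FGW}, the force considered here is that of the effective energy, and Corollary \ref{corollary l2} assumes that the $L^2$-gradient flow exists and is regular. We make no claim about its existence. Since $Q\geq0$, the only term of the force which contains second derivatives of $\gamma$ pointwise has, for fixed $\eps$, the sign opposite to that of curve shortening flow.
\end{itemize}

\end{document}
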